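\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\D}{\mathsf D}
\newcommand{\R}{\mathsf R}
\newcommand{\SLOTS}{\textup{\textsf{SLOTS}}}
\allowdisplaybreaks
\title{\sf Below the Square Root: Algorithms and Fundamental Limits\\
for Stochastic Bin Packing with a Known Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
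\begin{document}
\maketitle

\begin{abstract}
We consider online bin packing when the number of items $T$ is known and their
sizes are i.i.d.\ from a distribution $F$ on $(0,1]$. Regret is the expected
number of bins used beyond the hindsight optimum. Bounded regret is known for
finitely many sizes. For continuous sizes the best known bound is $O(\sqrt T)$,
even under the uniform distribution. We prove that every known $F$ admits regret
$o(\sqrt T)$, and that no faster rate holds for all $F$. We also bound the rate
for a given $F$ in terms of the offline problem. If the expected optimum for $n$
items is $hn+\kappa\sqrt n+\widetilde O(n^\gamma)$ with $0\le\gamma<1/2$, then
regret is $\widetilde O(T^\gamma)$ when $\kappa=0$ and
$\widetilde O(T^{1/(4-4\gamma)})$ when $\kappa>0$. The first bound is attained by
a polynomial-time policy that knows only $T$. For uniform sizes on $(0,1]$ we
obtain regret $O(T^{1/4}\log T)$. For uniform sizes on $(0,u]$ with $u<1$, the
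optimal expected wasted space is $\Theta(\log T)$. The analysis treats reserved
bin space as stored inventory and resembles the compensation-weighted accounting
that Anunrojwong, Kumar, and Kumar developed for trading with storage.
\end{abstract}

\section{Introduction}

In online bin packing, items arrive one at a time and must be placed at once in
bins of unit capacity. Placements are final, and the goal is to use few bins.
When sizes are i.i.d., the leading term of the offline optimum can be matched
online. The question is the size of the additive loss.

The answer depends on whether the number of items $T$ is known. If it is not,
uniform sizes force a loss of order $\sqrt{T\log T}$ \citep{shor86,shor91}. If it
is, \citet{liu} achieve regret $O(\sqrt T)$ for every distribution, and
\citet{banerjee} achieve bounded regret for a known distribution with finite
support. The latter bound depends on the distribution and its number of sizes,
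so it does not extend to continuous distributions. To our knowledge, it has been
open whether the square-root rate can be improved in general, or even for uniform
sizes.

We approach this question through inventory. A policy can open a bin and divide
it into \emph{slots} reserved for future items. It begins with no slots, and any
slot left at the end is lost. \citet{stars} study a trader who likewise starts
and ends empty. They show that the loss from one decision has no useful bound
that is uniform over states, and they weight it by the distribution of the
policy's own inventory. Bin packing has the same difficulty, with one inventory
level for every size threshold and a purchase cost that couples all of these
levels.

This leads to three questions. \textit{(i) Can the square-root rate be improved
for every distribution? (ii) Which features of the distribution govern the
improvement? (iii) How much can be done without knowing the distribution?}

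\subsection{Main contributions}

Write the expected offline optimum for $n$ items as $hn+g(n)$, where $h$ is the
limiting number of bins per item. The limit $\kappa=\lim g(n)/\sqrt n$ exists for
every distribution.

\begin{enumerate}[label=$(\roman*)$,leftmargin=*]
\item \textit{The optimal rate over all distributions}: Every known $F$ admits
regret $o(\sqrt T)$ (Theorem~\ref{thm:known}). Conversely, for every positive
$\varphi(T)=o(\sqrt T)$, some fixed $F$ does not admit regret $O(\varphi(T))$
(Theorem~\ref{thm:slow}).

\item \textit{A spectrum of guarantees}: Suppose
$g(n)=\kappa\sqrt n+\widetilde O(n^\gamma)$. We obtain regret
$\widetilde O(T^\gamma)$ if $\kappa=0$ and $\widetilde O(T^{1/(4-4\gamma)})$ if
$\kappa>0$. Every distribution symmetric about $1/2$ has regret
$O(T^{1/4}\log T)$. For uniform sizes on $(0,1]$, online waste therefore has the
same leading constant as offline waste.

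\item \textit{One policy for all distributions}: A policy that knows only $T$
uses $hT+O(\sum_{2^j\le T}g(2^j)+\log^2T)$ bins in expectation
(Theorem~\ref{thm:unknown}). For every $F$, its excess over $hT$ has the same
upper growth exponent as the offline excess.

\item \textit{A sharp rate for uniform sizes on $(0,u]$}: For each $u<1$, the
optimal expected waste is $\Theta(\log T)$ (Theorem~\ref{thm:uniform}). Without
knowledge of the horizon, waste $o(\sqrt T)$ is impossible \citep{coffman}, and
our construction attains $O(\sqrt T)$.
\end{enumerate}

We do not prove that the exponents in $(ii)$ are optimal. For the class of
symmetric distributions, we prove a worst-case lower bound of order $T^{1/6}$
(Proposition~\ref{prop:symmetric}).

\subsection{Related literature}

\paragraph{\it Stochastic bin packing.}
\citet{rhee89} study the offline optimum for general distributions through dual
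feasible functions and empirical processes. \citet{rhee93} obtain online regret
$O(\sqrt T\log^{3/4}T)$ without knowing the horizon. For integer sizes, the
Sum-of-Squares family of \citet{csirik} matches the order of the optimal waste,
and \citet{gupta} give primal-dual algorithms with square-root regret. These two
guarantees depend on the integer bin capacity. Theorem~\ref{thm:unknown} is a
known-horizon counterpart of the Sum-of-Squares guarantee for arbitrary sizes.

Using an offline packing as a template for future items is an established idea
\citep{rhee93,liu,ayyadevara}. Matching a sample to a template of equal size
loses the order of the square root of that size. We keep a proportional surplus
of slots and use later orders to correct its composition.

\paragraph{\it Compensation and storage.}
\citet{vera} decompose regret into the losses that a hindsight optimizer suffers
when it must follow the online decisions. \citet{besbes} find a spectrum of
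regret exponents for the multisecretary problem, and \citet{zhang} studies
degeneracy in accept/reject allocation with continuous consumption. We take the
inventory viewpoint from \citet{stars}, and three of our steps have parallels in
their work. These are to follow counts above each threshold through
a reflected recursion, to weight compensation by the law of the policy's state,
and to carry a reserve that lowers compensation when the fluid problem is
degenerate. We do not use their scenario-averaging algorithm. Substituting
$\gamma=\beta/(2\beta+2)$ in our two upper bounds gives their exponents
$\beta/(2\beta+2)$ and $(\beta+1)/(2\beta+4)$, with $\kappa>0$ in the role of a
median gap.

\paragraph{\it Lower bounds.}
A rare type of mass $T^{-1/2}$ is a familiar device in multisecretary lower
bounds \citep{arlotto}. Our proof of Theorem~\ref{thm:slow} builds such a type
into bin packing and then applies a standard diagonal argument for arbitrarily
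slow rates. Our logarithmic lower bound is in the spirit of the knapsack bound of
\citet{lueker} and the counting argument of \citet{coffman}.

\section{Model and Classes of Size Distributions}

\subsection{Feasible packing and regret}

Sizes $X_1,\ldots,X_T$ are i.i.d.\ with law $F$ on $(0,1]$, and $T\ge2$. A
possibly randomized policy $\pi$ places $X_t$ before seeing later items. Each bin
holds total size at most one. Let $N^\pi$ be the final number of nonempty bins,
and let $\OPT_n$ be the minimum number of bins for the first $n$ items. Define
\[
 \Reg(\pi;F,T)=\E[N^\pi-\OPT_T],\qquad \Reg^*(F,T)=\inf_\pi\Reg(\pi;F,T),
\]
where the infimum is over policies that know $F$ and $T$. The \emph{waste} of
$\pi$ is $N^\pi-\sum_tX_t$. Subadditivity allows us to define
\[
 h=\lim_{n\to\infty}\frac{\E\OPT_n}{n},\qquad g(n)=\E\OPT_n-hn\ge0.
\]
We write $\|\cdot\|$ for the supremum norm and $a\wedge b$ for the minimum.
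Constants $c,C>0$ may change between lines. They are absolute unless a dependence
is stated.

\subsection{Threshold counts and the fractional cost}

Fix a nonincreasing $Q:[0,1]\to[0,1]$ with $Q(0)=1$ such that $Q(U)$ has law $F$
for uniform $U$. Write $X_t=Q(U_t)$ and call $U_t$ the \emph{position} of item
$t$. Large items have small positions. A policy that knows $F$ can draw $U_t$
from its conditional law given $X_t$.

We identify a finite multiset $S$ of positions with its counting function
$S(q)=\#\{y\in S:y\le q\}$. A sample of $n$ items has mean counting function
$n\iota$, where $\iota(q)=q$. Let $\mathcal N$ be the set of nonnegative measures
$\nu$ on $[0,1]$ such that
\[
 \sum_i\nu([q_i,1])\le1\quad\text{for every finite list with }\sum_iQ(q_i)\le1.
\]
For bounded measurable $f$, put $H(f)=\sup_{\nu\in\mathcal N}\int f\,d\nu$. Every
$\nu\in\mathcal N$ has mass at most one. Hence $H$ is nonnegative, monotone,
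subadditive, positively homogeneous, and $1$-Lipschitz in $\|\cdot\|$. On
counting functions it is the fractional packing cost (Lemma~\ref{lem:lp}).

\subsection{Degenerate and nondegenerate distributions}

\begin{proposition}\label{prop:offline}
\begin{enumerate}[label=$(\alph*)$]
\item For every $F$, we have $g(n)\le C\sqrt n$, and
$\kappa=\lim_ng(n)/\sqrt n$ exists.
\item If $F$ is symmetric about $1/2$, then $g(n)\le\kappa\sqrt n+C\log(n+1)$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:offline} gives the proof. A square-root term arises when the
sample decides which of several optimal dual solutions is binding.

\begin{definition}
We call $F$ \emph{degenerate} if $\kappa>0$. For $\gamma\in[0,1/2)$ and $A\ge1$,
the class $\mathcal F_{\gamma,A}$ consists of the distributions with
$g(n)\le\kappa\sqrt n+An^\gamma\log(n+1)$ for all $n\ge1$.
\end{definition}

\begin{example}[Uniform sizes]
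The uniform law on $(0,1]$ is symmetric, so it belongs to $\mathcal F_{0,C}$ and
has $h=1/2$. Both the total size and the number of items above $1/2$ are lower
bounds on $\OPT_n$ with mean $n/2$. Their difference has order $\sqrt n$, so this
law is degenerate. The uniform law on $(0,u]$ with $u<1$ is nondegenerate, by
Theorem~\ref{thm:uniform}.
\end{example}

\section{Fundamental Limits}

The three results of this section are proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:slow}
For every positive function $\varphi(T)=o(\sqrt T)$, there is a fixed
distribution $F$ with $\limsup_{T\to\infty}\Reg^*(F,T)/\varphi(T)=\infty$.
\end{theorem}

A policy can postpone the decision about one rare item by giving it a bin of its
own. It cannot indefinitely postpone deciding whether rare items should share
bins, since occupied bins never merge. We construct a size that arrives about
$\sqrt T$ times and fills a bin either singly or in pairs, with different common
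items as companions. After three quarters of the horizon, the policy has excluded
one of these options for a constant fraction of the rare items. The remaining
fluctuations of the common items can still make that option the right one.

A similar choice shows that degeneracy can carry a polynomial cost even when the
offline remainder is logarithmic.

\begin{proposition}\label{prop:symmetric}
For all sufficiently large $T$, some symmetric distribution $F_T$ on
$\{0.3,0.4,0.6,0.7\}$ satisfies $\Reg^*(F_T,T)\ge cT^{1/6}$.
\end{proposition}

Continuous sizes create a further cost. With $\tau$ items left, a good policy has
$O(\tau)$ bins with substantial free space, so it cannot usually fill a bin to
accuracy better than $1/\tau$.

\begin{proposition}\label{prop:log}
If $F$ has a bounded density, there is $c_F>0$ such that every policy has
expected waste at least $c_F\log T$ for all sufficiently large $T$.
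\end{proposition}

\section{Algorithmic Design Principles}

\subsection{\textsf{SLOTS}: implementing a signed inventory plan}

Divide the horizon into phases of lengths $b_0,\ldots,b_{K-1}$, and let $P_k$ be
the counting function of the items in phase $k$. A \emph{plan} specifies a
right-continuous function $f_k$ before phase $k$, with $\|f_k\|\le10T$. We think
of $f_k(q)$ as the number of slots to buy at positions up to $q$. The planned
inventory is
\[
 I_0=0,\qquad I_{k+1}=I_k+f_k-P_k .
\]
Neither $f_k$ nor $I_k$ has to be a counting function. Their failure to be
nonnegative and nondecreasing is measured by the \emph{drop}
\[
 \D(f)=\sup_{0\le y\le q\le1}\{f(y)^+-f(q)\}\ge0 .
\]
The procedure \SLOTS{} takes the following steps in phase $k$.
\begin{enumerate}
\item Order the multiset of slots with counting function
$O_k(q)=\lfloor\sup_{y\le q}f_k(y)^++\D(I_k)\rfloor+1$. A slot at position $q$
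has size $Q(q)$.
\item Pack these slots into new bins with the algorithm of \citet{hoberg}.
\item Give each arriving item $t$ the free slot with the largest position not
exceeding $U_t$. Slots from earlier phases remain available. If there is no such
slot, the item \emph{overflows} into a bin of its own.
\end{enumerate}

\begin{proposition}\label{prop:slots}
For every plan, the number $N$ of bins used by \SLOTS{} satisfies, pathwise,
\[
 N\le\sum_{k<K}H(f_k)+\sum_{k<K}\{\D(f_k)+2\D(I_{k+1})\}+CK\log T .
\]
\end{proposition}

Appendix~\ref{app:slots} proves this bound, which reduces bin packing to the
choice of a plan.

\subsection{Carrying a reserve of uncorrected demand}\label{sec:reserve}

The simplest plan corrects each phase's demand fluctuation in the next order. It
pays about $\kappa\sum_k\sqrt{b_k}$ for these corrections, whereas hindsight pays
$\kappa\sqrt T$. To avoid the difference, we let fluctuations accumulate and
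correct only the part that exceeds a reserve.

Put $\tau_0=T$, $\tau_{k+1}=\lfloor\tau_k/2\rfloor$, and
$b_k=\tau_k-\tau_{k+1}$, stopping at $\tau_K=0$. Fix a reserve
$L(\tau)=M\tau^\theta$ with $M\ge1$ and $\theta\in[1/2,2/3]$. Starting from
$a_0=0$, define the deterministic numbers
\[
 r_k=a_k\wedge L(\tau_k),\qquad d_k=a_k-r_k,\qquad a_{k+1}=\sqrt{r_k^2+b_k}.
\]
Here $a_k$ is the amplitude of the accumulated fluctuation. The plan retains
$r_k$ of it and corrects $d_k$. Let $s_0=b_0+\tau_1/2$ and $s_k=b_k/2$ for
$k\ge1$. With $Z_0=0$ and the convention $0/0=0$, the \emph{reserve plan} is
\begin{equation}\label{eq:plan}
 f_k=s_k\iota+\frac{d_k}{a_k}Z_k,\qquad
 Z_{k+1}=\frac{r_k}{a_k}Z_k+P_k-b_k\iota .
\end{equation}
Induction gives $I_k=(\tau_k/2)\iota-Z_k$ for $k\ge1$.

\subsection{Performance guarantees}

\begin{theorem}[Known distribution]\label{thm:known}
\begin{enumerate}[label=$(\alph*)$]
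\item For every $F$, we have $\Reg^*(F,T)=o(\sqrt T)$.
\item If $F\in\mathcal F_{\gamma,A}$, then \SLOTS{} with the reserve plan for
$M=1$ and $\theta=(2-2\gamma)/(3-2\gamma)$ has regret at most
$CA\,T^{1/(4-4\gamma)}\log T$.
\item If $F$ is symmetric about $1/2$, then $\Reg^*(F,T)\le CT^{1/4}\log T$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Unknown distribution]\label{thm:unknown}
There is a policy $\pi$ that knows only $T$, runs in expected polynomial time,
and satisfies, for every $F$,
\[
 \E N^\pi\le hT+C\sum_{j\ge0:\,2^j\le T}g(2^j)+C\log^2T .
\]
Its regret is at most $C\sqrt T$ for every $F$, and at most
$CA\,T^\gamma\log^2T$ for every nondegenerate $F\in\mathcal F_{\gamma,A}$.
\end{theorem}

Every policy has $\E N^\pi\ge hT+g(T)$. This policy therefore has the best
possible growth exponent for every $F$:
\[
 \limsup_{T\to\infty}\frac{\log(1+\E N^\pi-hT)}{\log T}
 =\limsup_{T\to\infty}\frac{\log(1+g(T))}{\log T}.
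\]

\begin{theorem}[Uniform sizes]\label{thm:uniform}
Fix $u\in(0,1)$ and let $F$ be uniform on $(0,u]$. The following hold with
constants depending on $u$.
\begin{enumerate}[label=$(\alph*)$]
\item The minimum expected waste over policies that know $T$ is $\Theta(\log T)$.
\item A policy that does not know $T$ has expected waste $O(\sqrt T)$ at every
$T$.
\end{enumerate}
\end{theorem}

For $u\le1/2$, the expected offline waste is bounded \citep{bentley}, so part (a)
also gives $\Reg^*(F,T)=\Theta(\log T)$. The three theorems are proved in
Appendices~\ref{app:known}, \ref{app:unknown}, and~\ref{app:uniform}.

\subsection{Proof ideas: compensation and inventory fluctuations}

Give a fractional hindsight optimizer the planned inventory $I_k$. Its remaining
cost is $V_k=H(\sum_{j\ge k}P_j-I_k)$. Requiring it to place the order $f_k$
increases that cost by the compensation
\[
 \partial R_k=H(f_k)+V_{k+1}-V_k\ge0 .
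\]
Since $V_0\le\OPT_T$ and $V_K\ge0$, we have
$\sum_kH(f_k)\le\OPT_T+\sum_k\partial R_k$.

The state is a function, and the dual set $\mathcal N$ is complicated even for
uniform sizes. We therefore bound compensation only on average over the states
that the plan visits. Under \eqref{eq:plan}, each order and each inventory is
close to a line plus a multiple of a Brownian bridge. So is an offline sample.
Homogeneity of $H$ then expresses every expected cost through the offline curve
$g$. In particular, the leading term of the expected compensation is
$\kappa e_k$, where
\begin{equation}\label{eq:compensation}
 e_k=d_k+\sqrt{r_k^2+\tau_k}-\sqrt{a_k^2+\tau_k}
 \le\frac{\tau_k}{2L(\tau_k)}\one\{d_k>0\}.
\end{equation}
The inequality follows from $\sqrt{a_k^2+\tau_k}\ge a_k$ and the fact that
$r_k=L(\tau_k)$ whenever $d_k>0$.

Compensation per item is thus of inverse-reserve order. A larger reserve also
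makes the inventory rougher: a bridge of amplitude $L$ around a line of slope
$\tau$ has a drop of order $L^2/\tau$, up to a logarithm. When $\gamma=0$,
balancing $\tau/L$ against $L^2/\tau$ gives $L=\tau^{2/3}$. The accumulated
amplitude is at most $\sqrt T$, so corrections begin only near $\tau=T^{3/4}$.
Both costs then have order $T^{1/4}$.

\section{Conclusion}

With a known horizon and distribution, regret $o(\sqrt T)$ is always attainable
in stochastic bin packing, and this is the strongest rate that holds for every
distribution. The expansion of the offline optimum gives explicit bounds for
individual distributions. Uniform sizes on $(0,u]$ with $u<1$ permit logarithmic
waste.

Two questions remain. The first is the exact regret for uniform sizes on $(0,1]$.
Our $T^{1/6}$ lower bound concerns other symmetric distributions, and we have no
polynomial lower bound for this one. The second is whether a policy that does not
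know $F$ can achieve $o(\sqrt T)$ regret for every degenerate distribution.

\section*{AI usage disclosure}
This manuscript, including its proofs, was written by an AI system.

\appendix

\section{The offline benchmark}\label{app:offline}

Let $\OPT(S)$ be the minimum number of bins for a multiset $S$. Let $\LP(S)$ be
the Gilmore--Gomory relaxation, which covers $S$ by a nonnegative combination of
feasible bin contents with minimum total weight. We use three known results.
\begin{enumerate}[label=(F\arabic*)]
\item A packing of $S$ into at most $\LP(S)+C\log(|S|+2)$ bins exists and can be
found in expected polynomial time \citep{hoberg}.
\item The counting function $P$ of $n$ independent uniform points can be coupled
with a standard Brownian bridge $B$ so that
$\E\|P-n\iota-\sqrt nB\|\le C\log(n+1)$ \citep{kmt}.
\item The variable
$\Gamma=\sup_{y\ne q}|B(y)-B(q)|/\sqrt{|y-q|\log(e/|y-q|)}$ has a finite second
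moment. This follows from L\'evy's modulus of continuity and Fernique's theorem.
\end{enumerate}

\begin{lemma}\label{lem:lp}
For every finite multiset $S$, we have $H(S)=\LP(S)$.
\end{lemma}
\begin{proof}
Since $\int S\,d\nu=\sum_{q\in S}\nu([q,1])$, weak duality gives
$H(S)\le\LP(S)$. Conversely, let $(v_y)_{y\in S}$ be an optimal dual solution.
Put $w(q)=\max\{v_y:y\in S,\ y\ge q\}$, with an empty maximum equal to zero. This
is a nonincreasing, left-continuous step function, so $w(q)=\nu([q,1])$ for some
measure $\nu$. Replacing a position by a larger one does not increase its size.
Dual feasibility of $v$ therefore gives $\nu\in\mathcal N$, and
$\int S\,d\nu\ge\sum_{y\in S}v_y=\LP(S)$.
\end{proof}

For $z\ge0$, define
\[
 \psi(z)=\E H(z\iota+B)-zH(\iota)
 =\E\sup_{\nu\in\mathcal N}
 \Big\{\int B\,d\nu-z\Big(H(\iota)-\int\iota\,d\nu\Big)\Big\}.
\]
The second expression shows that $\psi$ is nonincreasing and at most $\E\|B\|$.
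Jensen's inequality shows that $\psi\ge0$.

\begin{proof}[Proof of Proposition~\ref{prop:offline}]
By (F1), (F2), and Lemma~\ref{lem:lp}, $\E\OPT_n$ is within $C\log(n+1)$ of
$\E H(n\iota+\sqrt nB)=nH(\iota)+\sqrt n\,\psi(\sqrt n)$. Hence $h=H(\iota)$ and
\begin{equation}\label{eq:gpsi}
 |g(n)-\sqrt n\,\psi(\sqrt n)|\le C\log(n+1).
\end{equation}
This proves (a), with $\kappa=\inf_z\psi(z)$.

For (b), adding two items of sizes $x$ and $1-x$ increases $\OPT$ by exactly one.
Indeed, in any packing that separates them, we can exchange the item $1-x$ with
the companions of $x$, so that the pair has its own bin. The same identity holds
for $H$, since $H(S)=\lim_m\OPT(mS)/m$.

Symmetry gives $Q(q)+Q(1-q)=1$ outside a countable set. Choose one such $q$ in
each interval $((i-1)/(2j),i/(2j))$ for $1\le i\le j$, and let $S_j$ consist of
the $j$ pairs $\{q,1-q\}$. Then $\|S_j-2j\iota\|\le1$ and $H(S_j)=j$, so $h=1/2$.
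For a sample $P$ of size $n$,
\[
 \E H(P)=\E H(P+S_j)-j
 \le\frac n2+\sqrt n\,\psi\Big(\frac{n+2j}{\sqrt n}\Big)+C\log(n+1).
\]
Let $j\to\infty$ and apply (F1).
\end{proof}

\section{Proofs of the lower bounds}\label{app:lower}

\subsection{Arbitrarily slow improvement over the square root}

A bin is \emph{full} if its contents sum to one. Call a finitely supported
distribution \emph{perfect} if its probability vector is a nonnegative
combination of count vectors of full bins.

\begin{lemma}\label{lem:perturb}
Let $F_0$ be perfect and $\varepsilon\in(0,1)$. There is
$c=c(F_0,\varepsilon)>0$ such that, for all sufficiently large $T$, some perfect
$F'$ within total variation distance $\varepsilon$ of $F_0$ satisfies
$\Reg^*(F',T)\ge c\sqrt T$.
\end{lemma}
\begin{proof}
\emph{Construct the new sizes.}
Choose $x\in(0.29,0.31)$ outside the rational span of $1$ and the support of
$F_0$. Put
\[
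 r=1-2x,\qquad y=4x-1,\qquad \bar x=1-x,\qquad \bar y=1-y .
\]
Consider a full bin containing at least one of the five new sizes. The
coefficient of $x$ in its total must vanish. Its new items then sum to a positive
integer, so it contains no other items. We claim that it is one of
\begin{equation}\label{eq:full}
 \{x,\bar x\},\qquad\{y,\bar y\},\qquad\{r,x,x\},\qquad\{r,r,y\}.
\end{equation}
Since $y<x<2y$ and $x<r$, the items $\bar x$ and $\bar y$ can be completed only
by $x$ and $y$, respectively. In any other full bin, the counts satisfy
$n_r-n_y=1$ and $n_x-2n_r+4n_y=0$. Thus $n_x+2n_y=2$, which proves the claim.
There are finitely many feasible bin contents, so every bin that is not full has
free space at least some $\delta\in(0,1]$.

Let $\bar F$ mix $F_0$, with weight $1-\varepsilon/2$, and the uniform law on
$\{x,\bar x,y,\bar y\}$. Put $n=\sqrt T$ and $\xi=\delta/200$. Writing $\mathbf e$
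for unit vectors, define
\[
 F'=(1-3/n)\bar F+(\mathbf e_r+2\mathbf e_x)/n .
\]
For large $T$, this law is perfect and is within $\varepsilon$ of $F_0$.

\emph{Find two likely futures.}
Let $A_1$ and $A_2$ be the events that the final count vector is within $\ell_1$
distance $\xi n$ of, respectively,
\[
 (T-3n)\bar F+n(\mathbf e_r+2\mathbf e_x)
 \quad\text{and}\quad
 (T-\tfrac32n)\bar F+\tfrac n2(2\mathbf e_r+\mathbf e_y).
\]
Both targets are nonnegative combinations of full bins. Round their coefficients
down and pack uncovered items separately. On either event this gives
\begin{equation}\label{eq:optsmall}
 \OPT_T\le\sum_iX_i+2\xi n+O(1).
\end{equation}

Put $t=\lfloor3T/4\rfloor$. Let $G$ be the event that the first $t$ items include
between $(3/4-\xi/8)n$ and $(3/4+\xi/8)n$ copies of $r$, and that their count
vector is within $M_0n$ of $t\bar F$. For a large fixed $M_0$, Chebyshev's
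inequality gives $\Pp(G)\ge1/2$ for all large $T$.

Subtract $(T-t)\bar F$ from the count vector of the remaining items and divide by
$n$. By the central limit theorem, the result converges to a Gaussian law whose
support is $\Lambda=\{z:\sum_iz_i=0,\ z_r=1/4\}$. On $G$, the value that would
hit either target exactly lies in a fixed bounded set, within $\ell_1$ distance
$\xi/4$ of $\Lambda$. The ball of radius $\xi$ around it therefore contains one
of finitely many fixed open balls of radius $\xi/2$ centered in $\Lambda$. Each
of these balls has positive limiting probability. Hence there is $p_0>0$ such
that, for large $T$, both $A_1$ and $A_2$ have conditional probability at least
$p_0$ given any history in $G$.

\emph{Show that one future is costly.}
Let $k$ be the number of bins containing two copies of $r$ at time $t$. Three
copies do not fit. Let $m$ be the final number of nonempty bins that are not
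full. By \eqref{eq:full}, all but at most $m$ copies of $\bar y$ end in a bin
$\{y,\bar y\}$. On $A_1$, at most $\xi n+m$ copies of $y$ are therefore available
for bins $\{r,r,y\}$. This gives
\[
 k\le\xi n+2m\qquad\text{on }A_1 .
\]
Similarly, on $A_2$ there are at most $\xi n+m$ bins $\{r,x,x\}$. On $G\cap A_2$,
at least $(3/4-\xi)n-2k$ bins contain exactly one $r$ at time $t$, and at most
$(1/4+2\xi)n$ further copies arrive. Thus
\[
 (1/2-3\xi)n-2k\le\xi n+2m\qquad\text{on }G\cap A_2 .
\]
Use $A_1$ if $k\ge n/8$ and $A_2$ otherwise. In both cases $m\ge n/32$, so the
policy wastes at least $\delta n/32$. By \eqref{eq:optsmall}, its realized regret
is at least $\delta n/64$ for large $T$. Realized regret is always nonnegative,
so its expectation is at least $p_0\delta\sqrt T/128$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Start with $T_0=1$ and the point mass $F_0$ at $1/2$. Given $F_{k-1}$ and
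$T_{k-1}$, apply Lemma~\ref{lem:perturb} with $\varepsilon=2^{-k}T_{k-1}^{-2}$.
Since $\varphi(T)=o(\sqrt T)$, we can choose $T_k>T_{k-1}$ and a perfect $F_k$
within $\varepsilon$ of $F_{k-1}$ such that
$\Reg^*(F_k,T_k)\ge k\varphi(T_k)+1$.

The laws $F_k$ converge in total variation to a law $F$, which is within
$T_k^{-2}$ of $F_k$. Samples of length $T_k$ from these two laws can be coupled
to agree except with probability $1/T_k$. Realized regret lies in $[0,T_k]$, so
the expected regrets of any policy differ by at most one. Therefore
$\Reg^*(F,T_k)\ge k\varphi(T_k)$.
\end{proof}

\subsection{Symmetric distributions}

\begin{proof}[Proof of Proposition~\ref{prop:symmetric}]
Put $n=T^{1/3}$. Give each of the \emph{rare} sizes $0.4$ and $0.6$ probability
$1/n$, and split the remaining probability equally between $0.3$ and $0.7$. Among
the first $t$ items, let $Y_t$ be the count of $0.3$ minus that of $0.7$, and let
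$Z_t$ be the count of $0.4$ minus that of $0.6$. Fix
$t=T-\lfloor n^2/16\rfloor$.

The variance of $Z_t$ is asymptotic to $2n^2$, so $\Pp(n\le Z_t\le2n)\ge c$.
Given the rare arrivals, $Y_t$ is a simple symmetric walk of at most $T$ steps.
The event $G=\{n\le Z_t\le2n,\ |Y_t|\le n\}$ therefore has probability at least
$cn/\sqrt T$. With probability tending to one, at most $n/4$ rare items arrive
after $t$. Jointly with this event, each of $Y_T-Y_t\le-n$ and $Y_T-Y_t\ge6n$ has
probability bounded below, independently of the history. Work on $G$ and assume
this bound on rare arrivals. Then $0\le Z_T\le9n/4$.

Suppose first that at least $n/4$ bins contain two items of size $0.4$ at time
$t$. If $Y_T-Y_t\ge6n$, then $Y_T\ge2Z_T$. Assign weights $(1/3,1/3,2/3,2/3)$ to
the sizes in increasing order. Every feasible bin has weight at most one.
Hindsight can pair each large item with its complement, form $Z_T$ bins
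$\{0.4,0.3,0.3\}$, and pack the rest in triples. It uses at most the total weight
plus one bins. Each online bin $\{0.4,0.4\}$ has weight $2/3$ and accepts nothing
further. Realized regret is at least $n/12-1$.

Otherwise, at least $n/2$ bins contain exactly one $0.4$ and no $0.6$ at time
$t$. At least $n/4$ of them receive no further rare item. If $Y_T-Y_t\le-n$, then
$Y_T\le0$. Use the weights $(0,1/2,1/2,1)$, which are again at most one per bin.
Hindsight pairs complements and packs the extra items of size $0.4$ in twos,
using at most the total weight plus one bins. The $n/4$ online bins have weight
$1/2$, so realized regret is at least $n/8-1$.

Combining the cases gives expected regret at least $cn^2/\sqrt T=cT^{1/6}$.
\end{proof}

\subsection{Bounded densities}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Let $\mu$ be the mean size and $\ell\ge1$ a bound on the density. Put
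$\eta=\mu/(4\ell)$ and $c_0=\mu\eta/(8\ell)$. Let $W$ be the policy's waste and
$w=\E W$. We may assume $w+1\le T$. Fix an integer $\tau\in[w+1,T]$.

Before any of the last $\tau$ arrivals, the nonempty bins have total free space
at most $W+\tau$. Counting one empty bin as well, the expected number of bins
with free space at least $\eta$ is at most $2\tau/\eta$. An item that leaves free
space at most $c_0/\tau$ is either smaller than $\eta$ or within $c_0/\tau$ below
one of these free spaces. It is independent of the current packing, so this has
probability at most $\ell\eta+2\ell c_0/\eta=\mu/2$.

In expectation, at least $\mu\tau$ bins receive their final item during the last
$\tau$ steps. Hence at least $\mu\tau/2$ bins, in expectation, end with free
space above $c_0/\tau$. Integrating over the level of free space gives
\[
 w\ge\sum_{\tau=\lceil w+1\rceil}^T
 \Big(\frac{c_0}\tau-\frac{c_0}{\tau+1}\Big)\frac{\mu\tau}2
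 \ge\frac{c_0\mu}2\log\frac{T+2}{w+3}.
\]
This implies $w\ge c_F\log T$ for large $T$.
\end{proof}

\section{Slot dynamics and the expected cost of a plan}\label{app:slots}

\subsection{A reflection formula}

For a bounded function $f$, put $\R f(q)=\inf_{y\ge q}f(y)$.

\begin{lemma}\label{lem:reflect}
Start with free slots $S$, and place the items of $P$ in any order by step 3 of
\SLOTS{}. If $S'$ is the multiset of remaining slots and $o$ is the number of
overflows, then
\[
 S'=\R(S-P)+o,\qquad o\le\sup_q(P(q)-S(q))^+ .
\]
\end{lemma}
\begin{proof}
Consider one item at position $U$. The function $\R(S-\one_{[U,1]})$ equals
$S(q)-1$ for $q\ge U$ and $S(q)\wedge(S(U)-1)$ for $q<U$. If $S(U)\ge1$, this is
$S$ with its last slot at or before $U$ removed. If $S(U)=0$, it equals $S-1$,
and the item overflows. This proves the identity for one item.

For nondecreasing $p$, we have
\[
 \R(\R f-p)(q)=\inf_{q\le y\le z}\{f(z)-p(y)\}=\R(f-p)(q).
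\]
Also, $\R$ commutes with adding constants. The identity follows by induction.

Finally, apply the identity just after the last overflow, at that item's position
$U$. No free slot lies at or before $U$. Thus $o=-\R(S-P')(U)$, where $P'\le P$
counts the items seen so far. This proves the bound on $o$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slots}]
The definition of the order gives
\[
 f_k+\D(I_k)\le O_k\le f_k+\D(f_k)+\D(I_k)+1 .
\]
We claim that the free slots satisfy $S\ge I_k-\D(I_k)$ before order $k$. This
holds at $k=0$. If it holds at $k$, then $S+O_k-P_k\ge I_{k+1}$. By
Lemma~\ref{lem:reflect}, the slots left after phase $k$ are at least
$\R I_{k+1}\ge I_{k+1}-\D(I_{k+1})$, which proves the claim. The same lemma
bounds the overflows in this phase by $\D(I_{k+1})$.

The order has at most $CT^2$ slots. By (F1) and Lemma~\ref{lem:lp}, it uses at
most $H(f_k)+\D(f_k)+\D(I_k)+C\log T$ bins. Add the overflows and sum over $k$.
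\end{proof}

\subsection{Averaging over the state}

\begin{lemma}\label{lem:average}
Let $f=s\iota+\sum_j\alpha_j(P_j-b_j\iota)$, where $s\ge0$ and the $\alpha_j$ are
deterministic. Call $s$ its slope and $a=(\sum_j\alpha_j^2b_j)^{1/2}$ its
amplitude, and put $\ell=\sum_j|\alpha_j|$. If $a\le9\sqrt T$, then
\begin{enumerate}[label=$(\alph*)$]
\item $\E H(f)\le sh+a\psi(s/a)+C\ell\log T$, where the middle term is zero if
$a=0$;
\item $\E\D(f)\le C\{1+\ell+a^2/(s+1)\}\log T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply (F2) independently to each phase. The corresponding combination of
independent bridges equals $aB$ for a standard bridge $B$, and
$\E\|f-s\iota-aB\|\le C\ell\log T$. Part (a) follows from the Lipschitz property
and homogeneity of $H$.

The drop is $2$-Lipschitz in $\|\cdot\|$, so for (b) it suffices to note that
\begin{align*}
 \D(s\iota+aB)
 &\stackrel{(a)}{\le}1+\sup_{0<v\le1}
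   \big\{a\Gamma\sqrt{v\log(e/v)}-(s+1)v\big\}\\
 &\stackrel{(b)}{\le}1+C\Gamma+\frac{a^2\Gamma^2\log(eT^2)}{4(s+1)}.
\end{align*}
Step (a) uses $B(0)=0$ and the definition of $\Gamma$. Step (b) uses
$a\le9\sqrt T$ when $v\le T^{-2}$, and maximizes a quadratic in $\sqrt v$ when
$v>T^{-2}$. Take expectations and use (F3).
\end{proof}

\section{Proof of Theorem~\ref{thm:known}}\label{app:known}

\subsection{Step 1: control the amplitudes}

Use the plan of Section~\ref{sec:reserve} and write $L_k=L(\tau_k)$ for $k<K$.
The function $Z_k$ is a combination of centered phase samples with deterministic
coefficients in $[0,1]$. Its amplitude is $a_k$. Thus $f_k$ has slope
$s_k\ge\tau_k/4$ and amplitude $d_k\le a_k$. For $k\ge1$, $I_k$ has slope
$\tau_k/2$ and amplitude $a_k$. In each application of Lemma~\ref{lem:average},
we have $\ell\le K\le C\log T$.

The recursion gives $a_k^2\le T$. It also gives
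$a_k^2\le L_{k-1}^2+\tau_{k-1}\le2L_{k-1}^2$ for $k\ge1$. Since
$\tau_{k-1}\le3\tau_k$ for $1\le k<K$ and $\theta\le2/3$, we obtain
\begin{equation}\label{eq:amplitude}
 a_k\le\sqrt T\wedge3L_k\quad(k<K),\qquad a_K\le\sqrt T\wedge3L_{K-1}.
\end{equation}
A correction $d_k>0$ can occur only for $k$ in
$\mathcal A=\{k<K:L_k<\sqrt T\}$.

\subsection{Step 2: sum the compensation}

We have $r_k^2+\tau_k=a_{k+1}^2+\tau_{k+1}$, so the square roots in
\eqref{eq:compensation} telescope. Consequently,
\begin{equation}\label{eq:telescope}
 \sum_kd_k-\sqrt T=\sum_ke_k-a_K\le\sum_{k\in\mathcal A}\frac{\tau_k}{2L_k}.
\end{equation}
Put $\rho=\psi-\kappa$. This function is bounded, nonnegative, and nonincreasing,
and it tends to zero. Also put
\[
 \mathcal E=C\log T\sum_{k<K}\frac{T\wedge L_k^2}{\tau_k}+C\log^3T .
\]
The regret of the reserve plan satisfies
\begin{align}
 \Reg
 &\stackrel{(a)}{\le}\sum_kd_k\psi(s_k/d_k)-g(T)+\mathcal E\notag\\
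 &\stackrel{(b)}{\le}\kappa\Big(\sum_kd_k-\sqrt T\Big)
   +\sum_kd_k\rho(s_k/d_k)+2\mathcal E\notag\\
 &\stackrel{(c)}{\le}\sum_{k\in\mathcal A}
   \Big\{\frac{\kappa\tau_k}{2L_k}+3L_k\,\rho\Big(\frac{\tau_k}{12L_k}\Big)\Big\}
   +2\mathcal E.\label{eq:master}
\end{align}
Step (a) combines Proposition~\ref{prop:slots}, Lemma~\ref{lem:average},
\eqref{eq:amplitude}, and $\sum_ks_k=T$. Step (b) uses
$g(T)\ge\kappa\sqrt T-C\log T$, which follows from \eqref{eq:gpsi}. Step (c) uses
\eqref{eq:telescope}, $d_k\le3L_k$, and the monotonicity of $\rho$.

\subsection{Step 3: choose the reserve}

For part (a), fix $M$ and take $\theta=1/2$. Every $k\in\mathcal A$ has
$\tau_k<T/M^2$, and $\tau_{k+1}\le\tau_k/2$. The terms containing $\kappa$ in
\eqref{eq:master} therefore sum to at most $C\sqrt T/M^2$. Splitting at
$\tau_k=\sqrt T$ bounds the terms containing $\rho$ by
\[
 CM\sqrt T\,\rho\big(T^{1/4}/(12M)\big)+CMT^{1/4}=o(\sqrt T).
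\]
Finally, $\mathcal E\le CM^2\log^3T$. Thus
$\limsup_T\Reg^*(F,T)/\sqrt T\le C/M^2$ for every $M$, proving (a).

For part (b), we first note that
\[
 \rho(z)\le CA\,z^{2\gamma-1}\log(z+2)\qquad(z>0).
\]
For $z\ge1$, this follows from \eqref{eq:gpsi} at $n=\lfloor z^2\rfloor$ and
monotonicity. For $z<1$, it follows from boundedness. The stated choice of
$\theta$ satisfies
\[
 \theta+(1-\theta)(2\gamma-1)=1-\theta\ge\tfrac13,\qquad 2\theta-1\le1-\theta .
\]
Put $\tau_*=T^{1/(2\theta)}$. The indices in $\mathcal A$ are those with
$\tau_k<\tau_*$, and each of their summands in \eqref{eq:master} is at most
$CA\tau_k^{1-\theta}\log T$. The sum in $\mathcal E$ is at most
\[
 \sum_{1\le\tau_k<\tau_*}\tau_k^{1-\theta}+\sum_{\tau_k\ge\tau_*}\frac T{\tau_k}
 \le C\tau_*^{1-\theta}+2\tau_*^{2\theta-1}\le C\tau_*^{1-\theta}.
\]
Since $\tau_*^{1-\theta}=T^{1/(4-4\gamma)}\ge c\log^2T$, part (b) follows. Part
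(c) is the case $\gamma=0$, by Proposition~\ref{prop:offline}(b). \qed

\section{Proof of Theorem~\ref{thm:unknown}}\label{app:unknown}

\paragraph{The phases.}
Let $j$ be the largest integer with $3\cdot2^j-2\le T$. Begin with the lengths
$1,2,\ldots,2^j,\ldots,2,1$, which sum to $3\cdot2^j-2$. The remainder is less
than $3\cdot2^j$. Write it as at most two copies of $2^j$ plus distinct smaller
powers of two, and insert each term next to an equal one. The resulting schedule
starts and ends with $1$. Consecutive lengths differ by a factor of at most two,
and each length occurs at most three times. In particular, $K\le C\log T$.

\paragraph{The plan.}
Use the preceding phase to estimate demand. Put $J_0=0$ and
\[
 J_k=\frac{3b_k}{2b_{k-1}}P_{k-1}\quad(k\ge1),\qquad f_k=J_k-I_k .
\]
Then $f_0=0$, $I_{k+1}=J_k-P_k$, and $f_k=J_k-J_{k-1}+P_{k-1}$ for $k\ge1$.

These are step functions that jump only at positions of past items. Every slot
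therefore has size one or the size of a past item, and \SLOTS{} needs only the
sizes and the relative order of the positions. Sorting by decreasing size, with
ties broken by independent uniform labels, produces this order with the correct
joint law. Thus the policy does not use $F$. Its expected running time is
polynomial by (F1).

\paragraph{The cost.}
For $k\ge1$, the slope $s_k$ of $f_k$ is at least $(3b_k-b_{k-1})/2\ge b_k/2$.
Its coefficients on $P_{k-1}$ and, if $k\ge2$, on $P_{k-2}$ have absolute values
at most four and three. Its squared amplitude is at most
$16(2b_k)+9(4b_k)\le81b_k$. Similarly, $I_{k+1}$ has slope $b_k/2$ and amplitude
at most $9\sqrt{b_k}$. In both cases $\ell\le7$.

Lemma~\ref{lem:average}(b) bounds each of these expected drops by $C\log T$, and
$\D(I_1)=1$. The identity $\sum_kf_k=I_K+\sum_kP_k$ shows that the slopes of the
orders sum to $T+1/2$. Since $\psi$ is nonnegative and nonincreasing,
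Proposition~\ref{prop:slots} and Lemma~\ref{lem:average}(a) give
\[
 \E N\le hT+\sum_{k\ge1}9\sqrt{b_k}\,\psi(\sqrt{b_k}/18)+C\log^2T .
\]
If $b_k<2^{10}$, the summand is bounded by a constant. Otherwise put
$n=b_k/2^{10}$, which is a power of two. By monotonicity and \eqref{eq:gpsi}, the
summand is at most $288\sqrt n\,\psi(\sqrt n)\le288g(n)+C\log T$. Each $n$ occurs
at most three times, which proves the main bound. The regret bounds follow from
$\E\OPT_T\ge hT$, Proposition~\ref{prop:offline}(a), and the definition of
$\mathcal F_{\gamma,A}$. \qed

\section{Proof of Theorem~\ref{thm:uniform}}\label{app:uniform}

The lower bound is Proposition~\ref{prop:log}. For the upper bounds we reduce the
loss per phase from logarithmic to constant. We buy random full bins and correct
the resulting noise in the next phase. Constants in this appendix may depend on
$u$.

\subsection{Step 1: pack every nearly constant density}

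Call an integrable function $w\ge0$ on $(0,u]$ \emph{$m$-packable} if there is a
finite measure on full bins with at most $m$ items, under which the number of
items in each Borel set $E$ integrates to $\int_Ew$. Integrable sums and mixtures
of such functions are again $m$-packable.

\begin{lemma}\label{lem:robust}
There are $\varepsilon\in(0,1/6)$ and an integer $m$ such that every measurable
$w:(0,u]\to[1-\varepsilon,1+\varepsilon]$ is $m$-packable.
\end{lemma}
\begin{proof}
For every $k\ge2$, one can couple $k$ uniform variables on a given interval so
that their sum is constant. On $[0,1]$, combine pairs $(U,1-U)$ and, for odd $k$,
one triple $(U,\{U+1/2\},1-\{2U\})$, where braces denote fractional parts.

Put $\eta=u\wedge(1-u)$, $\delta=\eta^2/8$, and $m=\lceil1/\delta\rceil+1$. We
claim that whenever $v\ge0$ and $\int v\le\delta$,
\begin{equation}\label{eq:halve}
 1+v=(\text{an $m$-packable function})+\tfrac12(1+v')
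\end{equation}
for some $v'\ge0$ with $\int v'\le\delta$. Iterating this identity shows that
$1+v$ is $m$-packable. The lemma then follows by taking $\varepsilon=\delta/3$
and $1+v=w/(1-\varepsilon)$.

To prove the claim, first pack $v$. For an item of size $x$, put
$k=\lfloor2(1-x)/\eta\rfloor$ and $\mu=(1-x)/k$. Then $2\le k\le2/\eta$ and
$\eta/2\le\mu\le3\eta/4$. Complete its bin with $k$ items that are uniform on
$[2\mu-\eta,\eta]$ and sum to $1-x$. Integrating against $v(x)\,dx$ gives a
density $p$ of companions. It vanishes above $\eta$, is nondecreasing on
$(0,\eta]$, and is at most $4\eta^{-2}\int v\le1/2$. By construction, $v+p$ is
$m$-packable.

It remains to treat $1/2-p$. Its restriction to $(\eta,u]$, if that interval is
nonempty, is constant and symmetric about $1/2$, so it packs in pairs. On
$(0,\eta]$ it is nonnegative and nonincreasing. It is therefore a mixture of
functions $\one_{(0,t]}$ with total weight at most $1/2$.

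We apply the classical peeling argument for decreasing densities
\citep{karmarkar,loulou}. If $t>\delta$, put $k=\lfloor1/t\rfloor+1\le m$. The
interval $(2/k-t,t]$ lies in $(0,t]$ and has center $1/k$, so its indicator packs
in full bins of $k$ items. Remove it and repeat with $2/k-t$ in place of $t$. The
value of $k$ strictly increases, so after finitely many steps the remainder lies
in $(0,\delta]$. The mixture of these remainders is at most
$\frac12\one_{(0,\delta]}$. Denoting it by $v'/2$ proves \eqref{eq:halve}.
\end{proof}

\subsection{Step 2: buy slots along a Lipschitz envelope}

Take $Q(q)=u(1-q)$ for $q>0$. Consider any infinite schedule with
$1/2\le b_{k+1}/b_k\le2$ for $k\ge0$. Put $b_{-1}=0$ and
$s_k=(3b_k-b_{k-1})/2$, so that $b_k/2\le s_k\le3b_k/2$. Starting from $Z_0=0$,
define before phase $k$
\[
 Y_k(q)=\sup_{y\in[0,1]}\{Z_k(y)-\varepsilon s_k|y-q|\},\qquad
 \phi_k=s_k\iota+Y_k-Y_k(0).
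\]
The function $Y_k$ is $\varepsilon s_k$-Lipschitz. Hence $\phi_k(0)=0$, and
$\phi_k'/s_k\in[1-\varepsilon,1+\varepsilon]$ almost everywhere.

By Lemma~\ref{lem:robust}, we can buy a Poisson process of full bins, each with
at most $m$ slots, whose slot counting function $G_k$ has conditional mean
$\phi_k$. We also buy $\lceil Y_k(0)\rceil$ bins that each consist of one slot at
position zero. Place the items by step 3 of \SLOTS{}, and set
\[
 Z_{k+1}=(P_k-b_k\iota)-(G_k-\phi_k).
\]
Almost surely $Z_k(0)=0$, so $Y_k(0)\ge0$.

We claim that the free slots satisfy $S\ge b_{k-1}\iota/2-Y_k$ before purchase
$k$. This is immediate for $k=0$. If it holds at $k$, then the stock
$\widetilde S$ after the purchase satisfies
\[
 \widetilde S-P_k\ge b_{k-1}\iota/2-Y_k+G_k+Y_k(0)-P_k=b_k\iota/2-Z_{k+1}.
\]
Moreover, $\varepsilon s_{k+1}\le3\varepsilon b_k\le b_k/2$. Thus
$\R(b_k\iota/2-Z_{k+1})\ge b_k\iota/2-Y_{k+1}$, and Lemma~\ref{lem:reflect}
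proves the claim at $k+1$. It also bounds the overflows in phase $k$ by
$Y_{k+1}(0)$.

\subsection{Step 3: bound the envelope at each threshold}

\begin{lemma}\label{lem:envelope}
For every $k$ and $q$, we have $\E Y_k(q)\le C$.
\end{lemma}
\begin{proof}
We have $Y_0=0$. For $k\ge1$, put $b=b_{k-1}$ and condition on the history before
purchase $k-1$. On an interval of length $l$, the increment $V$ of $Z_k$ is a
centered binomial variable minus an independent centered compound Poisson
variable with jumps at most $m$. Both uncentered variables have mean at most
$Cbl$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
\begin{equation}\label{eq:mgf}
 \E e^{\lambda V}\le e^{C\lambda^2bl}\qquad(|\lambda|\le1/m).
\end{equation}

Cut $[0,1]$ at the points $q+j/b$ with $j\in\mathbb Z$. For each integer
$i\ge0$, at most two cells have their nearest endpoint $q_i$ at distance $i/b$
from $q$. Let $\chi$ be the number of items and slots from $P_{k-1}$ and
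$G_{k-1}$ in such a cell. The oscillation of $Z_k$ on the cell is at most
$\chi+C$, and $\E e^{\chi/m}\le C$. Since $s_k\ge b/4$, every $y$ in the cell
satisfies
\[
 Z_k(y)-Z_k(q)-\varepsilon s_k|y-q|
 \le Z_k(q_i)-Z_k(q)+\chi+C-\varepsilon i/4 .
\]
Sum over cells and apply Cauchy--Schwarz with \eqref{eq:mgf}. For a sufficiently
small fixed $\lambda>0$,
\[
 \E e^{\lambda(Y_k(q)-Z_k(q))}
 \le C\sum_{i\ge0}e^{(C\lambda^2-\varepsilon\lambda/4)i}\le C .
\]
Jensen's inequality and $\E Z_k(q)=0$ finish the proof.
\end{proof}

\subsection{Step 4: sum over phases}

The Poisson bins are full, so their number equals the total size of their slots.
In phase $k$, its conditional mean is
\[
 \int_0^1u(1-q)\,d\phi_k(q)=u\int_0^1\phi_k(q)\,dq
 \le\frac{us_k}2+u\int_0^1Y_k(q)\,dq .
\]
Add the bins with a slot at position zero and the overflows. By
Lemma~\ref{lem:envelope}, the expected number of bins opened through phase $k$ is
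at most
\[
 \frac u2\sum_{j\le k}s_j+C(k+1)
 =\frac u2\Big(\sum_{j\le k}b_j+\frac{b_k}2\Big)+C(k+1).
\]
The expected total size of $T$ items is $uT/2$.

For part (a), use the schedule of Appendix~\ref{app:unknown}, extended by phases
of length one. The horizon ends after $O(\log T)$ phases, the last of length one,
so the expected waste is $O(\log T)$. For part (b), use $b_k=k+1$. Item $T$
belongs to a phase $k\le\sqrt{2T}$, and $\sum_{j\le k}b_j\le T+b_k$. The expected
waste is therefore $O(\sqrt T)$. \qed

\end{document}
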